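# Quasi-isometric rigidity of maximal products in graph products and homotopy types of join complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that quasi-isometries between graph products of groups of finite asymptotic rank coarsely preserve the cosets of maximal product parabolic subgroups, under a mild non-degeneracy condition. This covers right-angled Coxeter groups of every dimension. As a consequence, the homotopy type of $\bigvee_{\mathbb N}\Gamma^{\bowtie}$, which Abbott, Genevois and Martínez-Pedroza showed to be a quasi-isometry invariant of right-angled Artin groups, is a quasi-isometry invariant of all graph products of infinite groups of finite asymptotic rank over connected graphs with at least two vertices. When finite vertex-groups are allowed, we obtain a similar invariant after two suspensions.

## 1. Introduction

Let $\Gamma$ be a finite graph and $\mathcal G=\{G_v\mid v\in\Gamma\}$ a collection of non-trivial finitely generated groups. The *graph product* $\Gamma\mathcal G$ is obtained from the free product of the $G_v$ by making $G_u$ and $G_v$ commute whenever $u$ and $v$ are adjacent. Infinite cyclic vertex-groups give right-angled Artin groups, and vertex-groups of order two give right-angled Coxeter groups. We are interested in the following question.

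> Which features of $\Gamma$ can be recovered from the large-scale geometry of $\Gamma\mathcal G$?

Let $\Gamma^{\bowtie}$ be the simplicial complex whose simplices are the sets of vertices contained in a join of $\Gamma$. Abbott, Genevois and Martínez-Pedroza [AGM, Theorem 1.1] proved that the homotopy type of $\bigvee_{\mathbb N}\Gamma^{\bowtie}$ is a quasi-isometry invariant of right-angled Artin groups with connected defining graphs. For other infinite vertex-groups they obtained only a commensurability invariant. The missing ingredient is that quasi-isometries preserve maximal join subgroups. They derive this for right-angled Artin groups from the work of Huang [Hua], and ask about other graph products in [AGM, Questions 6.2 and 6.5].

Several partial results are known. Maximal products are preserved in two-dimensional weakly special square complexes [Oh1, Oh2], which extends a step of [BKS]. Huang, Kleiner and Stadler [HKS] showed that Morse flats are preserved in compact special groups, and classified graph products of rank-one right-angled Coxeter groups over atomic graphs. For right-angled Coxeter groups, quasi-isometries descend to the space obtained by coning off all the products [GHPRS], a fact exploited in [Mu]. This controls the image of a product only up to a bounded set in the cone-off.

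A *$k$-flat* is a bi-Lipschitz image of $\mathbb R^k$. Following Wenger [Wen], a group has *finite asymptotic rank* if the dimensions of the flats in its asymptotic cones are bounded. Examples include CAT(0) groups [Wen], mapping class groups [BM], and all groups of finite asymptotic Assouad–Nagata dimension [DH], such as hyperbolic groups and polycyclic groups [HP]. Our main result is:

**Theorem 1.1.** *Let $\Gamma_1,\Gamma_2$ be finite connected graphs with at least two vertices, and let $\mathcal G_1,\mathcal G_2$ be collections of infinite finitely generated groups. Assume that the groups in $\mathcal G_1$ have finite asymptotic rank. If $\Gamma_1\mathcal G_1$ and $\Gamma_2\mathcal G_2$ are quasi-isometric, then $\bigvee_{\mathbb N}\Gamma_1^{\bowtie}$ and $\bigvee_{\mathbb N}\Gamma_2^{\bowtie}$ are homotopy equivalent.*

Graphs with one vertex must be excluded, since a vertex-group may itself be a graph product. As an illustration, if $\Gamma$ has no induced $4$-cycle, the nerve theorem identifies $\Gamma^{\bowtie}$ up to homotopy with the flag completion of $\Gamma$. So graph products over a tree with at least one edge, over a cycle of length at least five, and over the icosahedron are pairwise not quasi-isometric, whichever infinite vertex-groups of finite asymptotic rank are used.

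Theorem 1.1 rests on a rigidity theorem that also allows finite vertex-groups. A subgraph is a *large join* if it is a join $\Lambda_1*\Lambda_2$ with $\langle\Lambda_1\rangle$ and $\langle\Lambda_2\rangle$ infinite. A *maximal product* is a coset $g\langle\Phi\rangle$, where $\Phi$ is a maximal large join. We call $\Gamma\mathcal G$ *non-degenerate* if $\Gamma$ is a large join, or if every vertex with infinite vertex-group lies in a large join that is not complete. Every graph product of finite groups is non-degenerate. So are the groups in Theorem 1.1, because each vertex of a connected non-complete graph lies in an induced path of length two.

**Theorem 1.2.** *Let $\eta\colon\Gamma_1\mathcal G_1\to\Gamma_2\mathcal G_2$ be a quasi-isometry between non-degenerate graph products. Assume that the groups in $\mathcal G_1$ have finite asymptotic rank. There are a constant $C$ and a bijection $P\mapsto P'$ between the maximal products of the two groups such that $\eta(P)$ is at Hausdorff distance at most $C$ from $P'$.*

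In particular, the conclusion holds for all right-angled Coxeter groups, and for quasi-isometries between these and right-angled Artin groups with connected defining graphs.

To state the resulting invariant, let $\mathcal F$ be the poset of induced subgraphs $\Lambda$ such that $\langle\Lambda\rangle$ is infinite and $\Lambda$ lies in a large join. Let $|\mathcal F|$ be its order complex. For a vertex $v$ and a complete subgraph $\tau$, set
$$\mathcal F_v=\{\Lambda\in\mathcal F\mid v\in\Lambda\text{ or }\Lambda\subset\mathrm{link}(v)\},\qquad |\mathcal F|^\tau=\bigcup_{v\in\tau}|\mathcal F_v|.$$
When $\mathcal F\ne\emptyset$, define the finite complex
$$(\Gamma\mathcal G)^{\bowtie}=|\mathcal F|\vee\bigvee_{\tau\neq\emptyset}|\mathcal F|/|\mathcal F|^\tau,$$
where collapsing the empty set means adding a disjoint basepoint.

**Theorem 1.3.** *Under the assumptions of Theorem 1.2, if $\Gamma_1$ contains a large join, then so does $\Gamma_2$, and the spaces $\bigvee_{\mathbb N}\Sigma^2(\Gamma_i\mathcal G_i)^{\bowtie}$, $i=1,2$, are homotopy equivalent.*

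The underlying computation answers [AGM, Question 6.4] up to double suspension. We have not been able to remove the rank assumption, so [AGM, Question 6.2] is not settled here for vertex-groups such as $\mathbb Z\wr\mathbb Z$.

**Strategy of the proof.** As in [AGM], we pass from Theorem 1.2 to homotopy types through the coset intersection complex of [AM]. The main work is Theorem 1.2, which we prove in asymptotic cones.

Apart from one easy case, a maximal product is covered by *strips* $\mathbb R\times E$ whose first coordinate extends to a function that is locally constant off the strip. On the other hand, the cone of the target contains many *folds*: open sets with uncountably many disjoint isometric copies, all attached along the same boundary. The key result, Theorem 3.3, holds in any geodesic space. It says that a fold can cut a strip only if its boundary contains an entire slice $\{t\}\times E$ or an entire line $\mathbb R\times\{e\}$. Quasi-median geometry then confines the image of a maximal product to a single product.

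The use of top-dimensional cycles in cones goes back to [KlL, KKL], and the return from cones to groups follows the scheme of [KL]. The flats of our strips are top-dimensional only inside the strip, in the spirit of the Morse flats of [HKS].

## 2. Preliminaries on quasi-median geometry

Let $G=\Gamma\mathcal G$. We use the word metric $d$ given by a union of finite generating sets of the vertex-groups. Subgraphs of $\Gamma$ are induced, and $\Lambda^\perp$ denotes the set of vertices adjacent to every vertex of $\Lambda$.

A subgraph $\Lambda$ is *bounded* or *unbounded* according to whether $\langle\Lambda\rangle$ is finite or infinite. Its *factors* are the components of its complement graph, and it is *irreducible* if it has exactly one factor. Thus a large join is a subgraph with at least two unbounded factors.

A *coset* is a set $A=g\langle\Lambda\rangle$, and $\Lambda_A=\Lambda$ is its *type*. We set
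$$P(A)=g\langle\Lambda\cup\Lambda^\perp\rangle\cong\langle\Lambda\rangle\times\langle\Lambda^\perp\rangle .$$
The cosets of type $\Lambda$ in $P(A)$ are the *parallel copies* of $A$. Those of type $\Lambda^\perp$ are the *walls* of $A$.

**Hyperplanes.** The Cayley graph of $G$ with respect to $\bigcup_vG_v\setminus\{1\}$ is quasi-median. We use the following standard facts, from [Gen, Sections 2, 3 and 8]; see also [AGM, Sections 2 and 4].

- Each hyperplane $J$ has a label $v\in\Gamma$. Its cliques, its fibres and its carrier $N(J)$ are cosets of types $v$, $\mathrm{link}(v)$ and $\mathrm{star}(v)$. Transverse hyperplanes have adjacent labels, and the hyperplanes transverse to $J$ are those crossing a fibre of $J$.
- The components left after removing $J$ are its *sectors*. The stabiliser of a clique of $J$ permutes them freely and transitively.
- Each coset $A$ has a gate projection $\pi_A$. No hyperplane crossing $A$ separates $x$ from $\pi_A(x)$. If $B$ is a coset, then $\pi_A(B)$ is a coset, crossed exactly by the hyperplanes that cross both $A$ and $B$.
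- If $d_J(x,y)$ is the distance between the projections of $x$ and $y$ to a clique of $J$, then $d=\sum_Jd_J$. Moreover $d(\pi_Ax,\pi_Ay)$ is the sum of the $d_J(x,y)$ over the hyperplanes crossing $A$. In particular, $\pi_A$ is $1$-Lipschitz and $d(x,a)=d(x,\pi_Ax)+d(\pi_Ax,a)$ for $a\in A$.

Let $S_v$ be the sector containing $1$ of the hyperplane containing $G_v$. It consists of the elements having no reduced word that begins with a syllable in $G_v$.

Write $A\preceq B$ if every hyperplane crossing $A$ crosses $B$. Equivalently, $\pi_A(B)=A$.

**Lemma 2.1.** *If $A\preceq B$, then $B$ contains a parallel copy of $A$. If $W$ is a wall of $A$ and $B\preceq W$, then $\Lambda_A\subset\Lambda_B^\perp$ and $A\preceq P(B)$.*

*Proof.* If $A\preceq B$, then $\Lambda_A\subset\Lambda_B$, and a hyperplane separating $A$ from $B$ is transverse to all those crossing $A$. Its label therefore lies in $\Lambda_A^\perp$, so $B$ meets $P(A)$. This proves the first assertion.

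For the second, $W$ contains a parallel copy $B'$ of $B$, so $\Lambda_B\subset\Lambda_A^\perp$. The parallel copy of $A$ through a point of $B'$ lies in $P(B')=P(B)$. ∎

Let $A$ be a coset whose type has at least two vertices. A $d$-geodesic $\gamma\subset A$ is *$\epsilon$-thin* if, for every proper subcoset $C\subset A$, at most $\epsilon$ edges of $\gamma$ belong to hyperplanes crossing $C$. Let $J_t$ be the hyperplane containing the edge $[\gamma(t),\gamma(t+1)]$, and let $W_t$ be the wall of $A$ through $\gamma(t)$. The next lemma is a relative form of the strong separation of [BC].

**Lemma 2.2.** *If $\gamma$ is $\epsilon$-thin and $t'-t>6\epsilon$, then $N(J_t)$ and $N(J_{t'})$ are disjoint. If moreover $J_t$ and $J_{t'}$ both separate $x$ from $x'$, then*
$$d(x,W_t)\le 2d(x,x')+t'-t.$$

*Proof.* Let $H$ be a hyperplane not crossing $W_t$, and let $F$ be one of its fibres. If $A\preceq F$, then $F$ meets $P(A)$ and the label of $H$ lies in $\Lambda_A^\perp$, so $H$ crosses $W_t$. Hence $\pi_A(F)$ is a proper subcoset. A clique in $A$ is also a proper subcoset. It follows that at most $2\epsilon$ edges of $\gamma$ belong to hyperplanes crossing $N(H)$.

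This bound also applies to $J_t$ and $J_{t'}$. So some edge of $\gamma[t,t']$ belongs to a hyperplane crossing none of $N(J_t)$, $N(J_{t'})$, $N(H)$. This hyperplane separates the first two carriers. Hence they are disjoint, and $H$ cannot cross both.

Now $d(x,W_t)$ is the sum of the $d_H(x,\gamma(t))$ over the hyperplanes $H$ not crossing $W_t$. Each of these misses one of the two carriers, so
$$d(x,W_t)\le d(x,N(J_t))+d(x,N(J_{t'}))+t'-t.$$
A geodesic from $x$ to $x'$ meets both carriers, which gives the claim. ∎

**Asymptotic cones.** A *scale* is a non-principal ultrafilter $\omega$ together with a sequence $\lambda_j$ such that $\lim_\omega\lambda_j=\infty$. Let $Z$ be a cone of $G$ at this scale.

A *limit coset* is a sequence of cosets of constant type at distance $O(\lambda_j)$ from the basepoints. We use the same letter for its limit in $Z$. The terms subcoset, wall and $\preceq$ refer to the sequences, $\omega$-almost surely, and projections pass to the limit. A *hull* of a non-empty set $S\subset Z$ is a limit coset of minimal type among those containing $S$ in a bounded neighbourhood.

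**Lemma 2.3.**

1. *If $B$ is a hull of $S$, then $\Lambda_B$ has no bounded factor and $\pi_B(S)$ lies in no proper subcoset of $B$. If $S$ lies in a bounded neighbourhood of a limit coset $Q$, then $B\preceq Q$.*
2. *If a subcoset $C$ is coarsely dense in a limit coset $A$, then $\Lambda_C$ contains every unbounded factor of $\Lambda_A$.*
3. *If a limit maximal product $P$ lies in a bounded neighbourhood of another one $P'$, then $P_j=P'_j$ almost surely.*

*Proof.* (1) Removing a bounded factor does not change the limit set. The set $S$ is at finite Hausdorff distance from $\pi_B(S)$, and it lies in a bounded neighbourhood of $\pi_B(Q)$. Now use minimality.

(2) Suppose that $v\notin\Lambda_C$ lies in an unbounded factor of $\Lambda_A$. Either $G_v$ is infinite, or $v$ has a non-neighbour $w\in\Lambda_A$. Accordingly, a geodesic ray in $G_v$, or a ray alternating between generators of $G_v$ and $G_w$, moves away from $\langle\Lambda_C\rangle$ at unit speed. So $C$ is not coarsely dense.

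(3) Let $\Phi,\Phi'$ be the types, and let $\Phi_\infty$ be the union of the unbounded factors of $\Phi$. By (2), $\pi_P(P')$ contains a coset $C$ of type $\Phi_\infty$, so $\Phi_\infty\subset\Phi'$. By maximality, $\Psi^\perp\subset\Phi$ for each factor $\Psi$ of $\Phi_\infty$. In particular, $\Phi_\infty^\perp$ is bounded and $P(C)=P$.

Write $\Phi'=\Phi_1'*\Phi_2'$ with both sides unbounded. Neither side contains $\Phi_\infty$, so each side contains a factor of $\Phi_\infty$. Hence $\Phi'\subset\Phi$, and equality holds by maximality. Finally, $P'$ meets $P(C)=P$ by Lemma 2.1. ∎

**Rank.** A *rescaled limit* of a metric space is an ultralimit of rescaled pointed copies of it. Iterated rescaled limits are rescaled limits, and a rescaled limit of a cone is a cone [DS, Section 3].

Kirchheim's theorem [Kir] states that a Lipschitz map $\psi$ from a Euclidean domain to a metric space $X$ has, at almost every $x$, a seminorm such that
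$$d(\psi(x+\xi),\psi(x+\xi'))=\|\xi-\xi'\|_x+o(|\xi|+|\xi'|).$$
The *rank* of $\psi$ at $x$ is the codimension of the kernel of this seminorm. If the rank is $k$, a rescaled limit of $X$ contains a $k$-flat.

**Lemma 2.4.** *If the vertex-groups have finite asymptotic rank, then so does $G$.*

*Proof.* Let $X_v$ be the metric quotient of $G$ for the sum of the $d_J$ with label $v$. Then $G$ embeds isometrically in $\prod_vX_v$.

Hyperplanes with the same label are never transverse, so $X_v$ is a tree of copies of $G_v$ glued at points. Its cones are tree-graded with respect to cones of $G_v$, and a flat of dimension at least two lies in a piece [DS, Theorem 3.30 and Lemma 2.15]. Hence the ranks of Lipschitz maps to cones of $X_v$ are bounded by some $k_v$. A bi-Lipschitz embedding of $\mathbb R^k$ has rank $k$, so $k\le\sum_vk_v$ for every $k$-flat in a cone of $G$. ∎

**Lemma 2.5.** *Given finitely many groups of finite asymptotic rank, there is a scale at which the cone $E$ of each of them has the following property. For some $n$, every point of $E$ lies on an $n$-flat, and no rescaled limit of $E$ contains an $(n+1)$-flat.*

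*Proof.* For each group, consider the largest dimension of a flat in its cone. Choose a scale maximising the sum of these dimensions. Rescaling all the cones simultaneously gives the cones at another scale. No dimension decreases, since flats persist in rescaled limits. Hence no dimension increases. Finally, cones are homogeneous. ∎

## 3. Strips and folds

In this section, $Z$ is an arbitrary geodesic metric space and $n\ge1$.

**Definition 3.1.** An *$n$-strip* is a subset $R\subset Z$, with a bi-Lipschitz identification $R\cong\mathbb R\times E$ and a Lipschitz retraction $\pi=(f,q)\colon Z\to R$, such that:

- $f$ is locally constant on $Z\setminus R$;
- $E$ is geodesic, and none of its rescaled limits contains an $(n+1)$-flat.

The sets $\mathbb R\times\{e\}$ are its *lines*, and the sets $\{t\}\times E$ are its *slices*.

**Definition 3.2.** An open set $O\subset Z$ is a *fold* if there is an uncountable family of isometries $g_\alpha$ of $Z$, including the identity, that fix $\partial O$ pointwise and such that the *copies* $g_\alpha O$ are pairwise disjoint.

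Copies and components of a fold are folds. A separable subset meets only countably many copies. For a copy $O'=gO$ disjoint from $O$, the *swap* $s$ is the map equal to $g$ on $O$, to $g^{-1}$ on $O'$, and to the identity elsewhere. Cutting geodesics at $\partial O=\partial O'$ shows that $s$ is an isometric involution.

Our goal is the following statement.

**Theorem 3.3.** *Let $R\cong\mathbb R\times E$ be an $n$-strip such that every point of $E$ lies on an $n$-flat, and let $O$ be a fold.*

1. *If some line meets both $O$ and $Z\setminus\overline O$, then $\partial O$ contains a slice.*
2. *If $R$ meets both $O$ and $Z\setminus\overline O$, then $\partial O$ contains a slice or a line.*

### 3.1. Sheets

Fix an $n$-strip $R$. A *sheet* is a separable subset of $Z$ that is locally bi-Lipschitz equivalent to open subsets of $\mathbb R^{n+1}$. We first show that, where $f$ varies on a sheet, the sheet is a union of segments of lines.

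**Lemma 3.4.** *Let $\iota\colon C\to Z$ be a bi-Lipschitz embedding of a closed cube $C\subset\mathbb R^{n+1}$. Let $\Delta\subset C$ be the set of points near which $f\iota$ is not constant. Let $I$ be an open interval and $V\subset E$ an open set such that $\pi\iota(\partial C)$ avoids $I\times V$. Then $\iota(\Delta)\cap(I\times V)$ is open in $\iota(C)$ and has the form $I\times\zeta$, with $\zeta$ closed in $V$.*

*Proof.* Set $\psi=\pi\iota$, and let $D$ be the set where $f\iota$ has a non-zero differential. Then $\Delta$ is the essential support of $D$, and $\psi=\iota$ on $\Delta$.

The map $q\iota$ has rank at most $n$ almost everywhere. Hence, for every Lipschitz map $w\colon R\to\mathbb R^{n+1}$,
$$\operatorname{Jac}(w\psi)=0\quad\text{almost everywhere on }C\setminus D.\tag{$*$}$$
Let $r\colon Z\to\mathbb R^{n+1}$ be a Lipschitz extension of $\iota^{-1}$. Below we use Stokes' formula for Lipschitz maps, and the fact that Lipschitz maps agreeing on $D$ have the same differential almost everywhere on $D$.

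*Openness.* The set $\Omega=\psi^{-1}(I\times V)$ is open in the interior of $C$. Let $\varphi\in C_c^\infty(\Omega)$. Choose a Lipschitz function $\chi\colon R\to[0,1]$ equal to $1$ on $\psi(\operatorname{supp}\varphi)$ and to $0$ outside $I\times V$. Let $w$ be $r$ with its $i$-th coordinate replaced by $\chi\cdot(\varphi\circ r)$.

The $i$-th coordinate of $w\psi$ vanishes on $\partial C$ and equals $\varphi$ on $D$. By Stokes' formula and $(*)$,
$$0=\int_C\operatorname{Jac}(w\psi)=\int_D\partial_i\varphi .$$
So the indicator function of $D$ is almost everywhere constant on each component of $\Omega$. Thus $\Delta\cap\Omega$ is a union of components of $\Omega$, and it is open.

*Invariance.* Let $(t,e)\in\iota(\Delta)\cap(I\times V)$ and $t'\in I$. Let $T_a$ denote translation by $a$ in the first coordinate of $R$. Take a Lipschitz function $u\geq0$ on $R$ that is positive at $(t,e)$ and supported in a very small ball around this point. Set
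$$F(a)=\int_C(u\circ T_a\psi)\operatorname{Jac}(rT_a\psi).$$

The homotopy $H(a,x)=T_a\psi(x)$ has rank at most $n+1$, so $\operatorname{Jac}(uH,rH)=0$ almost everywhere. For $a$ between $0$ and $t-t'$, the function $uH(a,\cdot)$ vanishes on $\partial C$. Stokes' formula therefore gives
$$F(t-t')=F(0)=\int_Du\circ\iota>0.$$
By $(*)$, the set $T_{t-t'}\iota(D)$ meets the support of $u$. Shrinking this support, we find $(t',e)\in\iota(\Delta)$. ∎

**Lemma 3.5.** *Let $M$ be a sheet and $x=(t,e)\in M\cap R$. There are intervals $I_-=(t-\epsilon,t)$ and $I_+=(t,t+\epsilon)$, an open neighbourhood $V$ of $e$, and closed subsets $\zeta_\pm$ of $V$, such that:*

- *$I_\pm\times\zeta_\pm$ is an open subset of $M$, and $\{t\}\times\zeta_\pm\subset M$;*
- *if $e'\in V$ and $M$ contains a non-trivial subsegment of $I_\pm\times\{e'\}$, then $e'\in\zeta_\pm$.*

*Proof.* Choose a chart $\iota\colon C\to M$ and $\delta>0$ such that $\iota(C)$ contains $M\cap B(x,\delta)$ and $\iota(\partial C)$ avoids $B(x,\delta)$. The points $z\in\iota(\partial C)$ with $d(\pi z,x)\le\delta/2$ form a compact subset of $Z\setminus R$. So $f$ takes finitely many values on them.

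For $\epsilon$ and $V$ small enough, $\pi\iota(\partial C)$ therefore avoids $I_\pm\times V$, and Lemma 3.4 applies. The inclusion $\{t\}\times\zeta_\pm\subset M$ follows from the compactness of $\iota(C)$. The last assertion holds because $f$ is nowhere locally constant on a segment of a line. ∎

### 3.2. Folds crossing a sheet

Let $M=\mathbb R\times\zeta$ be a sheet and $O$ a fold. Let $N_+(t)$ be the set of $e\in\zeta$ such that $(t,t+\epsilon)\times\{e\}$ avoids $O$ for some $\epsilon>0$. Define $N_-(t)$ symmetrically. Since $O$ is open, $e\in N_\pm(t)$ implies $(t,e)\notin O$.

Choose another copy $O'$ disjoint from $M$, let $s$ be the swap, and set $M'=s(M)$. Then $M'$ is a sheet, and
$$M'\cap O=\emptyset,\qquad M\setminus O\subset M',\qquad M'\setminus M\subset O'.$$
For $x=(t,e)\in M\setminus O$, let $I_\pm,V,\zeta'_\pm$ be given by Lemma 3.5 for $M'$ at $x$. These relations immediately give:

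**Fact 3.6.** *For $e'\in\zeta\cap V$, the following are equivalent: a non-trivial subsegment of $I_\pm\times\{e'\}$ avoids $O$; the whole segment avoids $O$; $e'\in\zeta'_\pm$. In particular, $N_\pm(t)$ is closed in $\zeta$.*

The next lemma rules out corners.

**Lemma 3.7.** *Let $\sigma\subset E$ be an $n$-flat and $M=\mathbb R\times\sigma$. The following hold, also with the signs exchanged.*

1. *If $e\in N_+(t)$, then every $e'\in\sigma$ close to $e$ satisfies $e'\in N_+(t)$ or $(t,e')\in O$.*
2. *The set $N_+(t)\setminus N_-(t)$ is either empty or equal to $\sigma$.*

*Proof.* Let $e\in N_+(t)$ and $x=(t,e)$, and keep the notation above. Then $e\in\zeta'_+$. Since $I_+\times\zeta'_+$ is open in $M'$, the set $M''=\mathbb R\times\zeta'_+$ is a sheet through $x$.

(1) Apply Lemma 3.5 to the sheet $s(M'')$ at $x$. For $t_1>t$ close to $t$, the set $s(I_+\times\zeta'_+)$ is a neighbourhood of $(t_1,e)$ in $M$, and it lies in $s(M'')$. The lemma therefore gives $(t,e')\in s(M'')$ for every $e'\in\sigma$ close to $e$.

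If $(t,e')\notin O$, this point is fixed by $s$, so it lies in $M''$. Then $e'\in\zeta'_+$, and $e'\in N_+(t)$ by Fact 3.6.

(2) We first prove:

**Claim 3.8.** *If $e\in N_+(t)$ is not an interior point of $N_+(t)$, then $e\in N_-(t)$.*

Fix $t_1\in I_+$. By Fact 3.6, $M\cap O$ accumulates at $(t_1,e)$. Applying $s$, we see that $M'\cap O'$ accumulates there too. As $I_+\times\zeta'_+$ is open in $M'$ and $O'$ avoids $M$, there are points $e_k\in\zeta'_+\setminus\sigma$ converging to $e$. They satisfy
$$(t,e_k)\in M'\setminus M\subset O'.$$

Now apply Fact 3.6 to the sheet $M''$ and the fold $O'$ at $x$. It gives an interval $I'=(t-\epsilon',t)$ such that, for large $k$, no non-trivial subsegment of $I'\times\{e_k\}$ avoids $O'$. Passing to the limit, $I'\times\{e\}\subset\overline{O'}$. This set avoids $O$, which proves the claim.

By the claim and Fact 3.6, $N_+(t)\setminus N_-(t)$ is open. It is also closed. Indeed, a limit of points of this set lies in $N_+(t)$, and it cannot lie in $N_-(t)$ by (1) with the signs exchanged. Since $\sigma$ is connected, (2) follows. ∎

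Say that a line *crosses* $O$ if it meets $O$ and contains a non-trivial segment avoiding $O$. If $\mathbb R\times\{e\}$ crosses $O$, then $e$ lies in exactly one of the sets $N_\pm(t)$ for some $t$: take an endpoint of a maximal such segment.

**Lemma 3.9.** *If $e$ lies on an $n$-flat $\sigma$ and $\mathbb R\times\{e\}$ crosses $O$, then the function $d(\cdot,Z\setminus O)$ is unbounded on this line.*

*Proof.* By Lemma 3.7, after reversing time if necessary, there is $t$ with $N_-(t)=\sigma$ and $N_+(t)=\emptyset$. Thus $\{t\}\times\sigma$ avoids $O$, and $x=(t,e)\in\partial O$. Suppose that the function is bounded on the line.

Take an ultralimit $Z_\infty$ of the pointed spaces $(Z,d/r_i,x)$, with $r_i\to\infty$. The limit of $R$ is an $n$-strip, because $f$ is constant on every ball disjoint from $R$. The set
$$O_\infty=\{(z_i)\mid \lim d(z_i,Z\setminus O)/r_i>0\}$$
is a fold, because its boundary lies in the limit of $\partial O$ and the $g_\alpha$ fix $x$. The limit of $M=\mathbb R\times\sigma$ is a sheet $\mathbb R\times\sigma_\infty$. Both its central line and $\{0\}\times\sigma_\infty$ avoid $O_\infty$.

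Since the central line avoids $O_\infty$, Lemma 3.7(2) shows that no line of this sheet crosses $O_\infty$. So, in the limit, $N_+(0)$ is the set of points whose lines avoid $O_\infty$. It is non-empty and closed, and it is open by Lemma 3.7(1). Hence the whole limit sheet avoids $O_\infty$.

Let $c\colon\mathbb R^{n+1}\to M$ be a bi-Lipschitz parametrisation with $c(0)=x$, and let $C_i=[-r_i,r_i]^{n+1}$. The swap $s$ moves a point $z\in M$ by at most $2d(z,Z\setminus O)$. By the previous paragraph, it moves the points of $c(C_i)$ by $o(r_i)$. So, for some $i$, the set $\pi sc(\partial C_i)$ avoids $(t-1,t+1)\times B(e,1)$.

The sheet $s(M)$ contains a segment $(t-\epsilon,t)\times\{e\}$. By Lemma 3.4 applied to $sc|_{C_i}$, it contains $(t-1,t+1)\times\{e\}$. Since $s(M)$ avoids $O$, this contradicts $e\notin N_+(t)$. ∎

*Proof of Theorem 3.3.* (1) Replace $O$ by a component that meets the given line. Any two lines are at finite Hausdorff distance. So, by Lemma 3.9, a fold crossed by one line meets every line. In particular, every line meets $O$.

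If another copy $O'$ meets some line, that line also meets $O$ and hence crosses $O'$. So $O'$ meets every line. Only countably many copies meet a given line, so some copy $O'$ avoids $R$.

Since $O'$ is connected, $f$ is constant on $\overline{O'}\supset\partial O$, say equal to $t$. Each of the connected sets $(-\infty,t)\times E$ and $(t,\infty)\times E$ then lies in $O$ or in $Z\setminus\overline O$. The given line shows that both possibilities occur. Hence $\{t\}\times E\subset\partial O$.

(2) By (1), we may assume that every line meeting $O$ lies in $\overline O$. The points of $E$ whose lines meet $O$ then form a non-empty proper open subset. The line through a boundary point of this subset lies in $\overline O\setminus O$. ∎

## 4. Applications to the large-scale geometry of graph products

We now prove Theorem 1.2. Its asymptotic version is the following.

**Proposition 4.1.** *Let $G_1,G_2$ be non-degenerate graph products of finite asymptotic rank. Choose a scale given by Lemma 2.5 for all their subgroups $\langle\Lambda\rangle$. Every bi-Lipschitz homeomorphism $\phi\colon Z_1\to Z_2$ between their cones at this scale sends each limit maximal product into a limit maximal product.*

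### 4.1. Constructing strips and folds

In the next two lemmas, $Z$ is any cone of a graph product $G$.

**Lemma 4.2.** *Let $A$ be a limit coset whose type $\Lambda$ is irreducible with at least two vertices. Every point of $P(A)$ lies on a subset $R\cong\mathbb R\times E$ of $P(A)$ whose slices are walls of $A$. Moreover, there is a Lipschitz retraction $(f,q)\colon Z\to R$ with $f$ locally constant off $R$.*

*Proof.* Choose a closed walk $v_1,\dots,v_m$ in the complement graph of $\Lambda$ that visits every vertex, and choose generators $s_i\in G_{v_i}$. The bi-infinite word with period $s_1\cdots s_m$ labels a geodesic $\gamma$ through $1$.

Its consecutive hyperplanes are distinct and not transverse. So the sectors $S_i$ of $J_i$ containing $\gamma(i+1)$ form a decreasing sequence. It follows that the indices $i$ such that $J_i$ crosses a given coset form an interval. A proper subcoset of $\langle\Lambda\rangle$ misses some label, so $\gamma$ is $m$-thin.

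Set $f(x)=\min\{i\mid x\notin S_i\}$, and let $q$ be the projection to $\langle\Lambda^\perp\rangle$. Then $(f,q)$ is a Lipschitz retraction onto $R=\gamma\cdot\langle\Lambda^\perp\rangle$. If $f(x')-f(x)>6m+1$, Lemma 2.2 gives
$$d(x,R)\le2d(x,x')+6m+1.$$
So $f$ becomes locally constant off $R$ in the cone. Left translates of this construction pass through every point of $P(A)$. ∎

Call a type *elementary* if it is a single unbounded vertex, or if it consists of two non-adjacent vertices whose groups have order two.

**Lemma 4.3.** *Let $Q$ be a limit coset, $y\in Z\setminus Q$ and $p=\pi_Q(y)$. There are a limit coset $A$ of unbounded irreducible type, a wall $W$ of $A$, and a fold $O$, such that:*

1. *$\partial O\subset W$, $Q\subset O\cup W$ and $y\notin O\cup W$;*
2. *$A\not\preceq Q$ and $\pi_A(p)\ne\pi_A(y)$;*
3. *if $p\in W$, then the type of $A$ is elementary.*

*Proof.* Write $p_j=\pi_{Q_j}(y_j)$. Consider the sequences of cosets $A_j$, in any position, such that $a_j=\pi_{A_j}(p_j)$ and $b_j=\pi_{A_j}(y_j)$ satisfy $\lim_\omega d(a_j,b_j)/\lambda_j>0$. The constant sequence $G$ is one of them. Choose one of minimal type $\Lambda$.

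This type is irreducible and unbounded. Every hyperplane separating $a_j$ from $b_j$ separates $Q_j$ from $y_j$, so $A_j\not\preceq Q_j$.

We shall construct walls $W_j$, integers $\nu_j\to\infty$, numbers $\delta_j=o(\lambda_j)$, and subsets
$$Q_j\subset S_j^1\subset\dots\subset S_j^{\nu_j}\subset G\setminus\{y_j\}$$
with the following properties:

- **(a)** if $x\in S_j^k$ and $x'\notin S_j^{k+1}$, then $d(x,W_j)\le2d(x,x')+\delta_j$;
- **(b)** there are $\nu_j$ elements of $G$ that move each point of $W_j$ by at most $\delta_j$ and send $S_j^{\nu_j}$ to pairwise disjoint sets.

In each case, $\nu_j$ is chosen to grow sufficiently slowly.

*Case 1: $\Lambda=\{v\}$.* Let $W_j$ be the wall through $a_j$. Let every $S_j^k$ be the sector containing $Q_j$ of the hyperplane crossing $A_j$. A path leaves this sector through $W_j$, which gives (a). Short elements of $a_jG_va_j^{-1}$ give (b).

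*Case 2: $\Lambda$ is elementary with two vertices.* Here $A_j$ is a $1$-thin line, and $\pi_{A_j}(Q_j)$ has diameter at most one. Let $W_j$ be the wall through $a_j$, and set
$$S_j^k=\{x\mid d(\pi_{A_j}x,a_j)\le7k\}.$$
Lemma 2.2 gives (a). Translations along $A_j$ by the first $\nu_j$ multiples of $16\nu_j$ give (b).

*Case 3: $\Lambda$ is not elementary.* By the minimality of $\Lambda$, a geodesic $\gamma_j$ from $a_j$ to $b_j$ is $\epsilon_j$-thin for some positive integers $\epsilon_j=o(\lambda_j)$. Set
$$t_k=\lfloor d(a_j,b_j)/2\rfloor+7k\epsilon_j.$$
Let $W_j$ be the wall through $\gamma_j(t_0)$. Let $S_j^k$ be the sector of $J_{t_k}$ containing $Q_j$; it also contains $a_j$.

By Lemma 2.2, the carrier $N(J_{t_{k+1}})$ lies in the sector of $J_{t_k}$ containing $b_j$. Hence $S_j^k\subset S_j^{k+1}$. The same lemma gives (a).

We have $S_j^{\nu_j}=x_jS_v$ for some $v\in\Lambda$ and some $x_j\in A_j$ at distance $o(\lambda_j)$ from $\gamma_j(t_0)$. For (b), it is therefore enough to find, for each $v\in\Lambda$, infinitely many $g\in\langle\Lambda\rangle$ with the sets $gS_v$ pairwise disjoint. The conjugates by $x_j$ of the first $\nu_j$ of them will do.

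The translates of $S_v$ correspond to the half-trees of one orientation type in the Bass–Serre tree of
$$G=\langle\mathrm{star}(v)\rangle*_{\langle\mathrm{link}(v)\rangle}\langle\Gamma\setminus v\rangle .$$
The $\langle\Lambda\rangle$-orbit of the base edge is a subtree with degrees $|G_v|$ and $[\langle\Lambda\setminus v\rangle:\langle\Lambda\cap\mathrm{link}(v)\rangle]$. Both are at least two. If both were equal to two, $v$ would have a unique non-neighbour $w\in\Lambda$, of order two, and $\{v,w\}$ would be a factor of $\Lambda$. Then $\Lambda$ would be elementary. So the subtree branches, and its edges determine infinitely many disjoint half-trees of the required type.

*Conclusion.* Applying (a) to $p_j$ and $y_j$ shows that $W_j$ is at distance $O(\lambda_j)$ from the basepoint. Replacing $A_j$ by a parallel copy, which changes neither its walls nor its hyperplanes, we may assume the same for $A_j$. Then (2) holds, and $y\notin W$ because $\pi_A(y)\ne\pi_A(W)$. In Case 3, we have $p\notin W$ for the same reason, which gives (3).

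Let $O$ be the set of $z\notin W$ having a representative in $S_j^k$ for some fixed $k$. By (a), if $z$ is such a point and $2d(z,z')<d(z,W)$, then every representative of $z'$ lies in $S_j^{k+1}$ almost surely. So $O$ is open and closed in $Z\setminus W$, and $y\notin O$. This gives (1).

Finally, sequences of the elements in (b) define isometries of $Z$ that fix $W$ pointwise. Sequences that differ almost surely send $O$ to disjoint sets, and there are uncountably many of them because $\nu_j\to\infty$. After composing with the inverse of one of these isometries, we see that $O$ is a fold. ∎

### 4.2. Preservation of maximal products

*Proof of Proposition 4.1.* Let $P$ be a limit maximal product of type $\Phi$. Notice that, in a non-degenerate graph product, every unbounded vertex has unbounded link.

Suppose first that $\Phi$ is complete. By maximality, $\Phi$ is the star of each of its unbounded vertices. If such a vertex lies in a large join $\Psi_1*\Psi_2$, say in $\Psi_1$, then $\Psi_2\subset\Phi$. So $\Psi_2$ contains another such vertex, and $\Psi_1\subset\Phi$ too. Non-degeneracy therefore forces $\Phi=\Gamma_1$, and $Z_1$ has no cut-point.

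If $\Gamma_2$ were not a large join, it would have a unique unbounded factor, with bounded complement. By non-degeneracy, this factor would have at least two vertices. Lemma 4.2, with $E$ a point, would then give cut-points in $Z_2$. So $\Gamma_2$ is a large join, and we are done in this case.

Otherwise, $\Phi$ has a factor $\Lambda$ with at least two vertices. Then $\Phi=\Lambda\cup\Lambda^\perp$ and $\Lambda^\perp$ is unbounded. Identify $Z_1$ with $Z=Z_2$ through $\phi$. From now on, the metric and the cosets are those of $Z_2$.

By Lemmas 4.2 and 2.5, $P$ is a union of strips to which Theorem 3.3 applies. All their slices are unbounded and at finite Hausdorff distance from each other. Let $B$ be a common hull of these slices. The proposition follows from the next two claims.

**Claim 4.4.** *$P\subset P(B)$.*

Suppose that a strip $R\subset P$ contains a point $y\notin P(B)$. Let $A,W,O$ be given by Lemma 4.3 with $Q=P(B)$.

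If $R$ avoids $O$, then its slices lie in bounded neighbourhoods of $W$, since they lie in bounded neighbourhoods of $B\subset O\cup W$. If $R$ meets $O$, Theorem 3.3(2) shows that $W$ contains a slice or a line. So there are two possibilities.

If a slice lies in a bounded neighbourhood of $W$, then $B\preceq W$. Lemma 2.1 gives $A\preceq P(B)$, a contradiction.

If $W$ contains a line, then every wall of $A$ contains a parallel path at bounded distance from that line. Along this path, $f$ takes all real values. So the path contains a point where $f$ vanishes and is not locally constant, and this point lies in the slice $\{0\}\times E$. Thus this slice projects onto $A$, and $\pi_A(B)$ is coarsely dense in $A$. By Lemma 2.3(2), $A\preceq B$, again a contradiction.

**Claim 4.5.** *The type of $P(B)$ is a large join.*

Suppose not. Since $\Lambda_B$ has no bounded factor, it is then irreducible, and $\Lambda_B^\perp$ is bounded. Fix a strip $R\subset P$.

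For any triple $A,W,O$ given by Lemma 4.3, no line of $R$ meets both $O$ and $Z\setminus\overline O$. Otherwise, Theorem 3.3(1) would give $B\preceq W$, and hence $\Lambda_A\subset\Lambda_B^\perp$. We deduce:

$(\dagger)$ *If $\ell$ is a line of $R$ and $C$ is a limit coset such that $\pi_C(\ell)$ lies in no proper subcoset of $C$, then $\ell\subset P(C)$.*

Indeed, suppose that $y\in\ell\setminus P(C)$, and apply Lemma 4.3 with $Q=P(C)$. The line $\ell$ avoids $O$. So a geodesic from any $z\in\ell$ to $\pi_C(z)$ meets $W$, and therefore $\pi_C(\ell)\subset\pi_C(W)$. Hence $C\preceq W$, and Lemma 2.1 gives $A\preceq P(C)$, a contradiction.

Let $H$ be a common hull of the lines of $R$. By $(\dagger)$, we have $R\subset P(H)$, so $\Lambda_B\subset\Lambda_H\cup\Lambda_H^\perp$. The irreducible graph $\Lambda_B$ lies in one of these two sets. It does not lie in the second, since $\Lambda_H$ is unbounded and $\Lambda_B^\perp$ is bounded. Thus $\Lambda_B\subset\Lambda_H$.

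Now take distinct points $p,y$ on a line $\ell$, and apply Lemma 4.3 with $Q=\{p\}$. We have $p\notin O$, so $p\in W$ and $\Lambda_A$ is elementary. The proper subcosets of $A$ are then points of $Z$, so $(\dagger)$ gives $\ell\subset P(A)$. It follows that
$$\Lambda_B\subset\Lambda_H\subset\Lambda_A\cup\Lambda_A^\perp.$$
As before, $\Lambda_B\subset\Lambda_A$. Since $\Lambda_B$ is unbounded, $\Lambda_B=\Lambda_A$ is elementary.

If $\Lambda_B$ is a vertex, this contradicts non-degeneracy. Otherwise, $P(B)$ is isometric to $\mathbb R$. But it contains $R$ by Claim 4.4, and $R$ contains a $2$-flat. This is absurd. ∎

*Proof of Theorem 1.2.* By Lemma 2.4 and quasi-isometry invariance, both groups have finite asymptotic rank. Fix a scale as in Proposition 4.1. For any basepoints $x_j$ and $\eta(x_j)$, the map $\eta$ induces a bi-Lipschitz homeomorphism $\phi$ between the cones.

Apply the proposition to $\phi$ and to $\phi^{-1}$, and use Lemma 2.3(3). We find that $\phi$ sends each limit maximal product *onto* a limit maximal product. Consequently, the image lies in only one limit maximal product, up to almost sure equality of sequences.

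For maximal products $P,P'$ of the two groups and $x\in P$, set
$$\rho_j(P,x,P')=\inf\{\delta>0\mid \eta(P\cap B(x,\lambda_j/\delta))\text{ lies in the }\delta\lambda_j\text{-neighbourhood of }P'\}.$$
For sequences $P_j,x_j,P'_j$, the condition $\lim_\omega\rho_j=0$ says exactly that $\phi(\lim P_j)\subset\lim P'_j$.

Choose $P'_j(P,x)$ minimising $\rho_j$ up to an error $1/\lambda_j$. The corresponding values of $\rho_j$ tend to $0$ along $\omega$, uniformly in $(P,x)$. Otherwise, a sequence of bad pairs would contradict Proposition 4.1. In the same way, the uniqueness above shows that, for almost every $j$, we have $P'_j(P,x)=P'_j(P,x')$ for all $P$ and all adjacent $x,x'\in P$.

Fix such a $j$ for which the values of $\rho_j$ are all less than $1$. Since $P$ is connected, $P'=P'_j(P,x)$ does not depend on $x$, and $\eta(P)$ lies in the $\lambda_j$-neighbourhood of $P'$. The same argument applies to a quasi-inverse of $\eta$. By Lemma 2.3(3) for constant sequences, the two resulting maps between maximal products are inverse to each other. The uniform Hausdorff bound follows. ∎

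## 5. Applications to coset intersection complexes

Let $\mathcal K(G)$ be the coset intersection complex [AM] whose vertices are the maximal products of $G=\Gamma\mathcal G$. A finite set of them spans a simplex when their stabilisers have infinite intersection.

For finitely many cosets and large $r$, the intersection of their $r$-neighbourhoods is at finite Hausdorff distance from the intersection of their stabilisers [MSW, Lemma 2.2]. So Theorem 1.2 gives:

**Corollary 5.1.** *Under the assumptions of Theorem 1.2, $\eta$ induces an isomorphism $\mathcal K(\Gamma_1\mathcal G_1)\to\mathcal K(\Gamma_2\mathcal G_2)$.*

It remains to identify the homotopy type of this complex. For $g\in G$, let $\mathrm{In}(g)$ be the set of vertices $v$ such that some reduced word for $g$ ends with a syllable in $G_v$. It is a complete subgraph. Set $X_1=|\mathcal F|$, and $X_g=|\mathcal F|/|\mathcal F|^{\mathrm{In}(g)}$ for $g\ne1$.

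**Proposition 5.2.** *Assume that $\Gamma$ contains a large join.*

1. *The space $\Sigma^2\mathcal K(G)$ is homotopy equivalent to $\bigvee_{g\in G}\Sigma^2X_g$.*
2. *If $\Gamma$ is connected and all the vertex-groups are infinite, then $\mathcal K(G)$ is homotopy equivalent to $\bigvee_{\mathbb N}\Gamma^{\bowtie}$.*

Assertion (2) is a case of [AGM, Theorem 4.14], and we recover it along the way. Our proof follows Davis's computation of the homology of the basic construction [Dav, Chapter 8].

*Proof.* We use three facts from [AnM, Section 3].

- Finite intersections of conjugates of subgroups $\langle\Lambda\rangle$ are again such conjugates.
- If a conjugate of $\langle\Lambda\rangle$ lies in $\langle\Lambda'\rangle$, then $\Lambda\subset\Lambda'$ and the conjugator can be chosen in $\langle\Lambda'\rangle$.
- The normaliser of $\langle\Lambda\rangle$ is $\langle\Lambda\cup\Lambda^\perp\rangle$. In particular, maximal products are determined by their stabilisers.

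Let $U$ be the order complex of the poset of conjugates of the subgroups $\langle\Lambda\rangle$, $\Lambda\in\mathcal F$. For each maximal product, consider the subcomplex spanned by the subgroups of its stabiliser. These subcomplexes cover $U$. A finite intersection of them is a cone if the stabilisers have infinite intersection, and is empty otherwise. By the nerve theorem, $U\simeq\mathcal K(G)$.

Each simplex of $U$ is a translate of a unique simplex $c$ of $|\mathcal F|$. The stabiliser of $c$ is $\langle\Theta(c)\rangle$, where $\Theta(c)=\{v\mid c\subset|\mathcal F_v|\}$.

Enumerate $G$ as $g_1=1,g_2,\dots$ by non-decreasing length, and set $U_m=\bigcup_{i\le m}g_i|\mathcal F|$. An element $g$ is the unique shortest element of $g\langle\Theta\rangle$ if $\mathrm{In}(g)\cap\Theta=\emptyset$, and is not a shortest element otherwise. Hence
$$g_m|\mathcal F|\cap U_{m-1}=g_m|\mathcal F|^{\mathrm{In}(g_m)}.$$

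(1) For $g\in G$, let $C_g=\bigcap_{v\in\mathrm{In}(g)}gS_v$, with $C_1=G$. By the normal form theorem, every element of $C_g\setminus\{g\}$ is longer than $g$. Define $c_g\colon U\to X_g$ by sending $hx$ to the class of $x$ if $h\in C_g$, and to the basepoint otherwise.

This map is well defined. Indeed, suppose that $hc=h'c$ with $h\in C_g$ and $h'\notin C_g$. Then a hyperplane labelled by some $v\in\mathrm{In}(g)$ crosses $h\langle\Theta(c)\rangle$, so $c\subset|\mathcal F_v|$.

For $m\geq2$, the map $c_{g_m}$ is constant on $U_{m-1}$ and identifies $U_m/U_{m-1}$ with $X_{g_m}$. Concatenate the suspensions of all these maps, using consecutive subintervals of the suspension coordinate. Only finitely many are non-constant on each cell, so we obtain a continuous map
$$\Sigma U\to\bigvee_m\Sigma X_{g_m}.$$
It respects the filtrations and induces homotopy equivalences on the successive quotients. It is therefore a homology isomorphism. Its suspension is a homology isomorphism between simply connected complexes, hence a homotopy equivalence.

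(2) Here $|\mathcal F|$ is the barycentric subdivision of $\Gamma^{\bowtie}$, which is connected. Let $\tau$ be a non-empty complete subgraph. If $\Lambda\in\bigcap_{v\in\tau}\mathcal F_v$, then $\Lambda\cup\tau$ is either $\Lambda$ or the join $\Lambda*(\tau\setminus\Lambda)$, so it belongs to the same poset. The inclusions $\Lambda\subset\Lambda\cup\tau\supset\tau$ show that this poset is contractible.

By the nerve theorem, $|\mathcal F|^{\mathrm{In}(g)}$ is contractible for every $g\ne1$. Thus each step of the filtration adds a wedge summand $|\mathcal F|$, and $U\simeq\bigvee_{\mathbb N}\Gamma^{\bowtie}$. ∎

*Proof of Theorems 1.1 and 1.3.* Combine Corollary 5.1 with Proposition 5.2. For Theorem 1.3, notice that every complete subgraph occurs as $\mathrm{In}(g)$ for at least one and at most countably many $g$. Hence $\bigvee_{\mathbb N}\Sigma^2\mathcal K(G)\simeq\bigvee_{\mathbb N}\Sigma^2(\Gamma\mathcal G)^{\bowtie}$. ∎

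**Remark 5.3.** Fix an unbounded metric space $X$. The isomorphism of Corollary 5.1 preserves the simplices for which $X$ quasi-isometrically embeds in the intersection of the stabilisers. The proof of Proposition 5.2(1) applies unchanged to this subcomplex, with $\mathcal F$ replaced by the poset of those $\Lambda\in\mathcal F$ such that $X$ quasi-isometrically embeds in $\langle\Lambda\rangle$. So Theorem 1.3 holds for each of these posets, when non-empty. Taking $X=\mathbb Z^k$, for instance, gives further invariants even for right-angled Artin groups.

## 6. Open questions

**Arbitrary vertex-groups.** Finite asymptotic rank is used only to make Theorem 3.3 applicable. Its proof depends on top-dimensional flats, and we know no substitute for them in infinite rank.

**Question 6.1.** Do Theorems 1.1 and 1.2 hold for all finitely generated vertex-groups, for instance for $\mathbb Z\wr\mathbb Z$?

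**Other groups with product regions.** Section 3 makes no reference to graph products. It applies whenever strips and folds can be found in asymptotic cones.

**Question 6.2.** Do Lemmas 4.2 and 4.3 have analogues in compact special groups? This would be a natural route to the general case of [AGM, Question 6.5].
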